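# A positive measurement of quantum heat with exact mean and exact exchange fluctuation relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a measurement of the heat exchanged by two quantum bodies that obeys the Jarzynski–Wójcik fluctuation relation and remains valid when the bodies are initially correlated. It is a single generalized measurement, independent of the correlations. For bodies made of sufficiently many coupled pairs, it reproduces the entire two-point-measurement distribution in the uncorrelated Gibbs state. It also gives the exact undisturbed mean heat in every state with the same thermal marginals, including entangled states that drive heat from cold to hot. A second construction gives the exact mean and the exact fluctuation symmetry for arbitrary interacting bodies whose initial and final energies are well separated. The known no-go theorems are avoided because they do not use the knowledge that each body is thermal.

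*Introduction.*— Fluctuation relations turn the second law into exact statements about probabilities. For two bodies at different temperatures, the exchange fluctuation theorem (XFT) of Jarzynski and Wójcik [1] fixes the relative likelihood of heat flowing in the two directions. Pal, Mahesh and Agarwalla [2] verified its quantum version for two nuclear spins with an ancilla interferometer. For a correlated preparation they found a reversed heat flow, as seen also in Ref. [3]. They noted that their signal then has the correct first moment, but that its Fourier transform need not be a probability distribution.

Every treatment of correlated states has so far given something up. The two-point measurement (TPM) yields probabilities [4], but erases the coherences that contribute to the mean heat. Quasiprobabilities keep the mean but can be negative [5]. Bayesian networks [6] and end-point measurements [7] are positive, but nonlinear in the state. Measuring the operator of energy change [8] is positive, linear and unbiased, but modifies the fluctuation relation [9].

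No-go theorems explain this pattern. No measurement has both the undisturbed mean for all states and the TPM statistics for all energy-diagonal states, even if it acts collectively on many subsystems [10]. The conflict persists when only the Jarzynski equality is demanded [11], and an exact mean forces a strictly positive correction to that equality [12].

In this work we show that heat exchange escapes this conflict. The theorems require the correct mean in *all* states, whereas experiments such as [2,3] use states in which each body is thermal at a known temperature. We prove that on this class, which contains arbitrary correlations, one positive and linear measurement can have the exact mean and obey the uncorrected XFT in the uncorrelated state. All results are analytical.

*Heat statistics for locally thermal states.*— Consider two finite-dimensional bodies with Hamiltonians $H_1,H_2$ and Gibbs states $\rho_1,\rho_2$ at finite inverse temperatures $\beta_1,\beta_2$. Write $\rho_0=\rho_1\otimes\rho_2$ and $\Delta\beta=\beta_1-\beta_2$. Let $\mathcal L$ be the set of all joint states with marginals $\rho_1$ and $\rho_2$.

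The bodies evolve for a time $\tau$ under a unitary $\mathcal U$ that commutes with $H_1+H_2$, as in Ref. [2]. The undisturbed mean heat entering body 1 is ${\rm Tr}[\rho\hat Q]$, where $\hat Q=\mathcal U^\dagger H_1\mathcal U-H_1$. With $P_E$ the spectral projectors of $H_1$, the TPM distribution in the uncorrelated state is
$$
p_\tau(Q)=\sum_{E'-E=Q}{\rm Tr}\big[P_{E'}\,\mathcal U P_E\,\rho_0\,\mathcal U^\dagger\big].\tag{1}
$$
For microreversible dynamics it satisfies the XFT [1],
$$
p_\tau(Q)=e^{\Delta\beta Q}\,p_\tau(-Q).\tag{2}
$$
For a general state, the interferometer of Ref. [2] records
$$
\chi_\rho(u)={\rm Tr}\big[e^{iuH_1}\mathcal U^\dagger e^{-iuH_1}\mathcal U\rho\big].\tag{3}
$$

We seek a positive operator-valued measure (POVM) $\{M_Q\}$, with probabilities $p_\rho(Q)={\rm Tr}[M_Q\rho]$, such that
$$
p_{\rho_0}(Q)=p_\tau(Q)\quad\text{for all }Q,\tag{4}
$$
$$
\sum_Q Q\,p_\rho(Q)={\rm Tr}[\rho\hat Q]\quad\text{for all }\rho\in\mathcal L.\tag{5}
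$$
The POVM may depend on the Hamiltonians, on $\mathcal U$ and on the temperatures. It may not depend on the correlations.

The restriction to $\mathcal L$ is essential. Suppose Eq. (5) held for all states. The result of Ref. [12], applied to the Hamiltonian $\beta_1H_1+\beta_2H_2$, would then give $\langle e^{-\Delta\beta Q}\rangle_{\rho_0}>1$ whenever $\Delta\beta[H_1,\hat Q]\ne0$, contradicting Eq. (2).

*Setup and measurement technique.*— Let each body consist of $N$ particles, coupled in pairs across the contact:
$$
H_k=\sum_{j=1}^N h_k^{(j)},\qquad \mathcal U=V^{\otimes N}.
$$
The particles may have any finite dimension, and the initial state may correlate all $2N$ of them. We measure the total heat in one sample.

For one pair, write $\gamma$ for the product Gibbs state, $h=h_1$ and $\hat q=V^\dagger hV-h$. Let $a$ and $b$ be the smallest and largest TPM heat values of the pair. One always has $a\le\hat q\le b$. We assume that
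$$
\text{all eigenvalues of }\hat q\text{ lie strictly between }a\text{ and }b.\tag{6}
$$
For any constant coupling that does not commute with $h$, this holds at all but isolated times $\tau$ (*see supplementary material*).

The measurement combines three operations.

1. We read the initial energy of a block of pairs with a pointer of finite resolution [13], and the final energy sharply. The pointer leaves a small bias. We cancel it by measuring a compensating observable on a few randomly chosen pairs, adapting an idea of Ref. [12].
2. We add to the result a function of the initial energies of body 1 whose thermal average is zero. In statistics this is called a control variate. It leaves the mean unchanged on $\mathcal L$, but narrows the distribution in $\rho_0$. For large blocks the narrowing outweighs the broadening caused by the first operation, in both tails as well as in the center.
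3. We add classical noise of zero conditional mean, chosen to widen the narrowed distribution to exactly $p_\tau$. Such noise changes the mean in no state.

The second operation is unavailable if the mean must be correct in all states.

*Results and discussions.*— Our main result is the following.

**Theorem 1.** *Assume (6). There are constants $N_0$ and $C$, depending only on the pair and the temperatures, such that for every $N\ge N_0$ a POVM satisfies Eqs. (4) and (5) exactly. For all $\rho\in\mathcal L$ and real $u$, it also satisfies*
$$
\Big|\sum_Qe^{-iuQ}p_\rho(Q)-\chi_\rho(u)\Big|\le C\sqrt N\,|u|.\tag{7}
$$

The measurement therefore has both properties of the interferometric signal of Ref. [2], the TPM statistics in $\rho_0$ and the exact mean on $\mathcal L$, and it always yields true probabilities. The heat is generally of order $N$. By Eq. (7), the two descriptions agree on every heat scale much larger than $\sqrt N$, uniformly in the correlations.

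We illustrate the role of $N$ with the spin model of Ref. [2]. Up to constants, $h_k=\omega_0n_k$ with $n_k=|1\rangle\langle1|$. Up to free evolution, $V$ rotates $|01\rangle$ and $|10\rangle$ into each other by an angle $\theta\propto\tau$. Take $0<\theta<\pi/2$ and put $\Xi=|01\rangle\langle10|+|10\rangle\langle01|$. Then
$$
\hat q=\omega_0\big[\sin^2\theta\,(n_2-n_1)+\sin\theta\cos\theta\;\Xi\big].\tag{8}
$$
Its eigenvalues are $0$ and $\pm\omega_0\sin\theta$, while $b=-a=\omega_0$. Theorem 1 thus applies at every such angle and all temperatures.

Equations (4) and (5) can already be met with a single pair if
$$
\tan\theta\ge\tfrac12\big(1+e^{|\Delta\beta|\omega_0}\big).\tag{9}
$$
Conversely, any POVM that meets them on $N$ pairs requires
$$
N\tan\theta\ge\frac1{\cosh(\Delta\beta\,\omega_0/2)}\tag{10}
$$
(*see supplementary material*). Hence $N_0$ must grow at short times. For one pair, the two bounds meet at $\theta=\pi/4$ as $\Delta\beta\to0$.

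*Effect of initial correlations.*— Reversal of heat flow now appears in individual outcomes. In the spin model, let $\gamma_+=\langle01|\gamma|01\rangle$ and $\gamma_-=\langle10|\gamma|10\rangle$, so that $\gamma_+/\gamma_-=e^{\Delta\beta\omega_0}$. Prepare each pair in the state $\gamma-\sqrt{\gamma_+\gamma_-}\,\Xi$. For $\Delta\beta>0$, Eq. (8) gives a negative mean heat whenever $\tan\theta\,\sinh(\Delta\beta\omega_0/2)<1$.

In this state our outcome is a sum of order $N$ independent bounded terms. By Hoeffding's inequality, a single run shows heat flowing from cold to hot, except with probability exponentially small in $N$. The TPM mean for the same state has the normal sign.

Positivity also limits how far correlations can break the XFT. The mutual information of $\rho\in\mathcal L$ is the relative entropy $I=D(\rho\|\rho_0)$. Measurement cannot increase relative entropy, so Eq. (4) gives, for $x>0$,
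$$
D(p_\rho\|p_\tau)\le I,\qquad {\rm Prob}_\rho[\Delta\beta Q\le-x]\le\frac{I+\ln2}{x}.\tag{11}
$$
For the second bound, note that the event has probability at most $e^{-x}$ in $\rho_0$, by Eq. (2). If it has probability $p$ in $\rho$, the corresponding two-outcome relative entropy is at least $px-\ln2$.

*Effect of interactions within the bodies.*— We now drop the pair structure. Let $H_1,H_2$ be arbitrary, let $\mathcal U$ conserve their sum, and let $\Delta\beta\neq0$. Put $A=\Delta\beta H_1$ and $A'=\mathcal U^\dagger A\,\mathcal U$, and let $L$ be the width of the spectrum of $A$. Define
$$
w=\max\Big\{1,\big(2\|[A,[A,A']]\|\big)^{1/3}\Big\},\qquad\lambda=\frac{w}{L+6w}.
$$
Below, $\mathbb 1(\cdot)$ denotes a spectral projector or an indicator function.

**Theorem 2.** *Suppose that, for some real $\ell$,*
$$
{\rm Tr}\big[\rho_0\,\mathbb 1(A>\ell-2w)\big]\le\lambda,\qquad
{\rm Tr}\big[\mathcal U^\dagger\rho_0\,\mathcal U\,\mathbb 1(A\le\ell)\big]\le\lambda e^{-6w}.\tag{12}
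$$
*Then a POVM with bounded real outcomes has the exact mean (5), and its distribution in $\rho_0$ obeys the XFT exactly: $p_{\rho_0}(dQ)=e^{\Delta\beta Q}p_{\rho_0}(-dQ)$. This distribution is within Wasserstein-1 distance $19w/|\Delta\beta|$ of $p_\tau$.*

The Wasserstein-1 distance is the smallest mean absolute difference over all couplings of two distributions. For microreversible dynamics, Eq. (12) says that a threshold separates the initial and final energy distributions of body 1.

For $N$ sites with bounded finite-range interactions at fixed $\tau$, the Lieb–Robinson bound [14] makes the double commutator $O(N)$. Then $w=O(N^{1/3})$, well below the thermal scale $\sqrt N$. Condition (12) holds for large $N$ whenever the mean heat is extensive and both energy distributions have exponentially small large deviations.

In particular, it holds for large $N$ in the pair model whenever $V^\dagger\gamma V\ne\gamma$, even at times excluded by (6). There the two means of $A$ in Eq. (12) differ by $N D(V^\dagger\gamma V\|\gamma)>0$, and Hoeffding's inequality applies with $\ell$ midway between them.

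*Summary.*— We have shown that heat between locally thermal bodies can be measured with positive probabilities, linearly in the state, and with the exact undisturbed mean, while the uncorrelated state obeys the unmodified XFT. For many coupled pairs, the whole TPM distribution of that state is retained.

These measurements are calibrated with the temperatures and the dynamics, so they do not replace Ref. [2] as an independent test of the XFT. We do not claim agreement with the TPM for energy-diagonal states other than $\rho_0$. The smallest possible $N_0$, and whether Eq. (4) can be met for interacting bodies, remain open.

## Supplementary Material

### Pointer measurement

Let $\phi(x)=w^{-1/2}\cos(\pi x/2w)$ for $|x|\le w$, and $\phi(x)=0$ otherwise. A pointer measurement of width $w$ of an observable $F$ has Kraus operators $\phi(x-F)$.

The reading $x$ is distributed as the result of a sharp measurement of $F$ plus an independent noise $\xi$ of density $\phi^2$. Thus $|\xi|\le w$ and $\mathbb E\xi=0$. If the state commutes with $F$, the unnormalized state after the reading is $\sum_f\phi(x-f)^2\,\mathbb 1(F=f)\rho$. The same description then holds jointly with all later measurements.

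For any state, the pointer replaces a later observable $O$ by
$$
\Phi(O)=\int dx\,\phi(x-F)\,O\,\phi(x-F)=\int dk\,|\tilde\phi(k)|^2e^{ikF}Oe^{-ikF},\tag{S1}
$$
where $\tilde\phi$ is the unitary Fourier transform of $\phi$. Both expressions multiply the matrix element between eigenvalues $f$ and $f'$ by $\int\phi(x-f)\phi(x-f')\,dx$.

The density $|\tilde\phi|^2$ is even, with second moment $\int\phi'^2=\pi^2/4w^2$. Taylor's theorem therefore gives
$$
\|O-\Phi(O)\|\le\frac{\pi^2}{8w^2}\,\|[F,[F,O]]\|.\tag{S2}
$$

We call $\int y\,M(dy)$ the *mean operator* of a POVM $M$ with outcome $y$.

### Transitions of one pair and condition (6)

Let $P_e$ be the spectral projectors of $h$. Let $(e,e')$ be the TPM results for one pair in $\gamma$, and let $q=e'-e$. Since $\gamma$ has full rank, the transition $e\to e'$ occurs exactly when $n_{ee'}={\rm Tr}[P_{e'}VP_eV^\dagger]>0$.

Unitarity gives $\sum_{e'}n_{ee'}=\sum_{e'}n_{e'e}$. A level can therefore be left if and only if it can be entered from another level. Call such a level active.

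Unless $q$ vanishes identically, there are a lowest active level $e_-$ and a highest active level $e_+>e_-$. Given $e=e_-$ we have $q\ge0$, and given $e=e_+$ we have $q\le0$. In neither case is $q$ always zero. Hence $a<0<b$ and
$$
\mu:=\min\big\{\mathbb E[q|e_-],\,-\mathbb E[q|e_+]\big\}>0.\tag{S3}
$$

Because $V$ raises $h$ by at most $b$, we have $\mathbb 1(h\le x)\le\mathbb 1(V^\dagger hV-b\le x)$ for every $x$. Integrating over $x$ gives $\hat q\le b$. Likewise $\hat q\ge a$.

Now let $V=e^{-i\mathcal H\tau}$ with $[\mathcal H,h]\ne0$. Each block $P_{e'}VP_e$ is analytic in $\tau$, so outside a discrete set of times $a<0<b$ take fixed values. With these values, $\det[(\hat q-a)(\hat q-b)]$ is analytic in $\tau$ and nonzero at $\tau=0$. Its zeros are therefore isolated, and (6) holds outside a discrete set.

### A lemma on convex order

Write $Y\preceq Z$ if $\mathbb E\varphi(Y)\le\mathbb E\varphi(Z)$ for every convex $\varphi$. This order is preserved by sums of independent variables. For equal means it is equivalent to $C_Y\le C_Z$, where $C_Y(k)=\mathbb E(Y-k)_+$ [15]. We use two classical theorems.

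- **Strassen [16].** If $Y\preceq Z$, some Markov kernel $T(\cdot|y)$ maps the law of $Y$ to that of $Z$ and has mean $y$ for almost every $y$.
- **Pólya [17].** If a real polynomial is positive on $[0,\infty)$, its product with $(1+z)^j$ has nonnegative coefficients for all large $j$.

Fix a unit of energy and put $\psi(s)=\min(s^2,|s|)$. The next lemma is a convex-order counterpart of the large-sample comparisons in Ref. [18]. Polynomial positivity was used in a similar way for catalytic majorization [19].

**Lemma.** *Let $Y$ and $Z$ be bounded, with the same mean $\bar z$, and let $Z$ be nonconstant. Suppose that $\mathbb Ee^{sY}\le e^{-\psi(s)}\,\mathbb Ee^{sZ}$ for all real $s$. Then independent copies satisfy $\sum_{i=1}^KY_i\preceq\sum_{i=1}^KZ_i$ for all large $K$.*

*Proof.* We first shrink $Z$ to $Z_\varepsilon=\bar z+(1-\varepsilon)(Z-\bar z)$. Let $\Lambda(s)=\ln\mathbb Ee^{s(Z-\bar z)}$, and let $W$ be the width of the support of $Z$. Convexity, together with $\Lambda'(0)=0$, $|\Lambda'|\le W$ and $\Lambda''\le W^2$, gives
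$$
\Lambda(s)-\Lambda((1-\varepsilon)s)\le\varepsilon s\Lambda'(s)\le\varepsilon\max(W,W^2)\,\psi(s).
$$
Choose $\varepsilon\in(0,1)$ so that this is at most $\psi(s)/4$.

Next we pass to a lattice. For $0<d\le1/4$, round $Y$ and $Z_\varepsilon$ at random to the neighboring points of $d\mathbb Z$, preserving conditional means. Call the results $\tilde Y$ and $\tilde Z$. Rounding raises the logarithm of a moment generating function by an amount between $0$ and $\min(d^2s^2/2,d|s|)\le\psi(s)/4$. Hence
$$
\mathbb Ee^{s\tilde Y}\le e^{-\psi(s)/2}\,\mathbb Ee^{s\tilde Z}.\tag{S4}
$$

Let $J$ be an independent variable equal to $-d,0,d$ with probabilities $\frac14,\frac12,\frac14$. Jensen's inequality gives $Y\preceq\tilde Y+J$.

We claim that $\tilde Z+J\preceq Z$ for small $d$. Choose a compact interval $\mathcal I$ that lies strictly between the extremes of the support of $Z$ and contains the support of $Z_\varepsilon$ in its interior. By convexity,
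$$
C_Z(k)-C_{Z_\varepsilon}(k)\ge\varepsilon\big[C_Z(k)-(\bar z-k)_+\big],
$$
and the right side has a positive minimum on $\mathcal I$. Since $|C_{\tilde Z+J}-C_{Z_\varepsilon}|\le2d$, we get $C_{\tilde Z+J}\le C_Z$ on $\mathcal I$ for small $d$. Also, $\tilde Z+J$ lies in $\mathcal I$ for small $d$. Outside $\mathcal I$ we then have $C_{\tilde Z+J}(k)=(\bar z-k)_+\le C_Z(k)$. This proves the claim.

It remains to compare sums of the two lattice variables. Introduce the Laurent polynomials $P_Z(z)=\mathbb Ez^{\tilde Z/d}$ and $P_Y(z)=\mathbb Ez^{\tilde Y/d}$. By (S4), their difference is positive for $z>0$, apart from a zero of order exactly two at $z=1$. Thus
$$
P_Z-P_Y=(z-2+z^{-1})\,\Omega(z),
$$
where $\Omega$ is a Laurent polynomial that is positive for $z>0$.

The generating functions of the $K$-fold sums of $\tilde Z+J$ and $\tilde Y+J$ differ by $(z-2+z^{-1})\sum_ic_iz^i$, where
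$$
\sum_ic_iz^i=\frac{(1+z)^{2K}\,\Omega(z)}{(4z)^K}\sum_{j=0}^{K-1}P_Z^{\,j}P_Y^{K-1-j}.
$$
Apply Pólya's theorem to $\Omega$ divided by its lowest power of $z$. It shows that all $c_i\ge0$ for large $K$. The expectations of a convex $\varphi$ for the two sums then differ by
$$
\sum_ic_i\big[\varphi((i+1)d)-2\varphi(id)+\varphi((i-1)d)\big]\ge0 .
$$
Therefore $\sum Y_i\preceq\sum(\tilde Y_i+J_i)\preceq\sum(\tilde Z_i+J_i)\preceq\sum Z_i$. ∎

### Proof of Theorem 1

*Step 1: the control variate.* Let $\pi_\pm={\rm Tr}[\gamma P_{e_\pm}]$, and define
$$
g(e)=t\Big(\frac{\delta_{e,e_+}}{\pi_+}-\frac{\delta_{e,e_-}}{\pi_-}\Big),\qquad\hat x=\hat q+g(h).
$$
Then $\mathbb Eg(e)=0$. By (6), we can choose $t>0$ and $a<a'<b'<b$ such that the spectrum of $\hat x$ lies in $(a',b')$ and $t/\pi_++t/\pi_-\le\mu/2$.

Put $m(s)=\mathbb Ee^{sq}$ and $m_g(s)=\mathbb Ee^{s(q+g(e))}$. For $s>0$ we have $\mathbb E[e^{sq}|e_+]\le1$ and, by (S3) and Jensen's inequality, $\mathbb E[e^{sq}|e_-]\ge e^{s\mu}$. Using $e^y-1\le ye^y$ and $1-e^{-y}\ge ye^{-y}$, we find
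$$
\begin{aligned}
m_g(s)-m(s)&\le\pi_+\big(e^{st/\pi_+}-1\big)-\pi_-e^{s\mu}\big(1-e^{-st/\pi_-}\big)\\
&\le st\big[e^{st/\pi_+}-e^{s(\mu-t/\pi_-)}\big]\le-\tfrac12t\mu s^2.
\end{aligned}\tag{S5}
$$
Exchanging the roles of $e_+$ and $e_-$ gives the same final bound for $s<0$.

*Step 2: an unbiased block measurement.* A block consists of $l$ groups of $r$ pairs. The integers $l,r$ and the pointer width $w$ are fixed in Step 3.

Let $f(h)=h-g(h)$, and let $R=V^\dagger hV-\Phi(V^\dagger hV)$, with $F=f(h)$ in (S1). Then $R\to0$ as $w\to\infty$, by (S2). Also ${\rm Tr}[\gamma R]=0$, because $\gamma$ commutes with $f(h)$. The block is measured as follows.

- Choose one pair uniformly at random in each group, and measure $\hat x+(r-1)R$ on it projectively.
- On all remaining pairs together, make one pointer measurement of $\sum_jf(h^{(j)})$, with reading $x$. Let them evolve, and measure $\sum_jh^{(j)}$ sharply, with result $E'$.
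- Output $Y$, the sum of $E'-x$ and the $l$ projective results.

The second form of (S1) shows that the collective pointer acts on a one-pair observable exactly as the one-pair map $\Phi$ does. Each pair therefore contributes
$$
\frac1r\big[\hat x+(r-1)R\big]+\frac{r-1}r\big[\hat x-R\big]=\hat x
$$
to the mean operator of $Y$. We also allow a block to contain one extra pair, on which $\hat x$ is measured and added to $Y$. For both block sizes $n\in\{rl,rl+1\}$, the mean operator is exactly $\sum_j\hat x^{(j)}$.

*Step 3: the block outcome is narrower than the TPM outcome.* Let $k(s)$ be the moment generating function of any variable with values in $[a',b']$ and mean $\mathbb Eq$. There are constants $C_1,c_1>0$ and $S\ge1$, independent of that variable, such that
$$
\ln\frac{k(s)}{m(s)}\le C_1s^2\ \text{ for all }s,\qquad\ln\frac{k(s)}{m(s)}\le-c_1|s|\ \text{ for }|s|\ge S.\tag{S6}
$$
The first bound follows from Hoeffding's lemma for $k$ and Jensen's inequality for $m$. The second follows for $s>0$ from $k(s)\le e^{sb'}$ and $m(s)\ge{\rm Prob}[q=b]\,e^{sb}$, and similarly for $s<0$.

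By (S5), $\ln(m_g/m)\le0$ everywhere, and $\ln(m_g/m)\le-c_2s^2$ on $|s|\le S$ for some $c_2>0$. Put $c_3=\min(1,c_1)$. Now choose, in this order:

1. $r$ such that $(r-1)c_2\ge C_1+1$;
2. $w\ge1$ such that the spectrum of $\hat x+(r-1)R$ lies in $[a',b']$;
3. $l$ such that $lc_3\ge w^2+C_1S+1$.

In the uncorrelated state, $Y$ is a sum of independent terms. These are $l(r-1)$ copies of $q+g(e)$, the projective results, and $-\xi$. Each projective result obeys (S6). The contributions to $\ln[\mathbb Ee^{sY}/m(s)^n]$ are bounded as follows.

- Each group gives $(r-1)\ln(m_g/m)+\ln(k/m)$. This is at most $-s^2$ for $|s|\le S$ and at most $-c_1|s|$ otherwise, hence at most $-c_3\psi(s)$.
- The pointer noise gives at most $\min(w^2s^2/2,w|s|)\le w^2\psi(s)$.
- The extra pair, if present, gives at most $C_1S\psi(s)$.

For both block sizes we conclude that
$$
\mathbb Ee^{sY}\le e^{-\psi(s)}\,m(s)^n\quad\text{for all real }s.\tag{S7}
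$$

*Step 4: restoring the TPM distribution.* Call $K$ blocks of equal size a module. Let $M(dy)$ be the POVM of the sum of their outcomes. By (S7) and the Lemma, for large $K$ this sum, in the uncorrelated state, precedes the TPM heat of the module in convex order. Take the kernel $T$ from Strassen's theorem and define
$$
M^{\rm mod}_Q=\int T(Q|y)\,M(dy).
$$
This is a POVM with exactly the TPM distribution in the uncorrelated state.

That state has full rank, so any set of probability zero in it is assigned the zero operator by $M$. Hence
$$
\sum_QQ\,M^{\rm mod}_Q=\int y\,M(dy)=\sum_j\hat x^{(j)}.
$$

Choose distinct, sufficiently large primes $K,K'>rl+1$. The module sizes $N_1=Krl$ and $N_2=K'(rl+1)$ are coprime. Every $N\ge N_0:=N_1N_2$ can therefore be split into modules of these two sizes.

Measure all modules and add the outcomes. TPM heats of different modules are independent in $\rho_0$, so Eq. (4) holds. The mean operator is $\hat Q+G$, where $G=\sum_jg(h^{(j)})$ acts only on body 1. For every $\rho\in\mathcal L$,
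$$
{\rm Tr}[\rho G]=0,\qquad{\rm Tr}[\rho G^2]=N\,\mathbb Eg(e)^2.\tag{S8}
$$
The first identity proves Eq. (5).

*Step 5: comparison with the interferometer.* On one module, compare the contraction $\sum_Qe^{-iuQ}M_Q^{\rm mod}$ with the unitary $e^{iuH_1}\mathcal U^\dagger e^{-iuH_1}\mathcal Ue^{-iuG}$, all operators referring to that module. At $u=0$, both equal the identity and have derivative $-i(\hat Q+G)$. Their difference has norm at most $C_2u^2$, with $C_2$ independent of $N$.

Replacing one tensor factor at a time, the two products over modules differ by at most $C_2Nu^2$. By the Cauchy–Schwarz inequality and (S8), removing the factor $e^{-iuG}$ changes the expectation in $\rho$ by at most $|u|\sqrt{N\,\mathbb Eg^2}$.

The left side of Eq. (7) is thus at most $\min(2,C_2Nu^2)+|u|\sqrt{N\,\mathbb Eg^2}$. Since $\min(2,y)\le\sqrt{2y}$, Eq. (7) follows. ∎

### Bounds for the spin model

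Abbreviate ${\sf s}=\sin\theta$ and ${\sf c}=\cos\theta$. For one pair, $p_\tau(\pm\omega_0)={\sf s}^2\gamma_\pm$.

*Sufficiency of (9).* Let $\Pi_\pm$ project onto the eigenvalues $\pm1$ of $\Xi$. Define
$$
M_{\pm\omega_0}={\sf sc}\,\Pi_\pm+\Big[{\sf s}^2\gamma_\pm-{\sf sc}\,\frac{\gamma_++\gamma_-}2\Big]\mathbb 1,\qquad M_0=\mathbb 1-M_{\omega_0}-M_{-\omega_0}.
$$
Condition (9) states that both brackets are nonnegative. It also implies ${\sf s}\ge{\sf c}$, so $M_0\ge1-{\sf sc}-({\sf s}^2-{\sf sc})\ge0$.

Since ${\rm Tr}[\gamma\Pi_\pm]=(\gamma_++\gamma_-)/2$, Eq. (4) holds. The mean operator is $\omega_0[{\sf sc}\,\Xi+{\sf s}^2(\gamma_+-\gamma_-)]$. On $\mathcal L$ we have $\langle n_2-n_1\rangle=\gamma_+-\gamma_-$, so Eq. (8) gives Eq. (5).

*Necessity of (10).* The states $\rho^\pm=(\gamma\pm\sqrt{\gamma_+\gamma_-}\,\Xi)\otimes\gamma^{\otimes(N-1)}$ belong to $\mathcal L$ and average to $\rho_0$. Equations (4) and (5), with positivity of the probabilities, give
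$$
4\omega_0\,{\sf sc}\sqrt{\gamma_+\gamma_-}=\langle Q\rangle_{\rho^+}-\langle Q\rangle_{\rho^-}\le2\langle|Q|\rangle_{\rho_0}\le2N\omega_0\,{\sf s}^2(\gamma_++\gamma_-).
$$
This is Eq. (10). ∎

### Proof of Theorem 2

We construct the outcome $\sigma=\Delta\beta Q$. Shifting the main outcomes down and restoring the mean with a rarely measured positive operator follows Ref. [12]. The local term in (S9) is what removes the correction to the fluctuation relation.

*Step 1: a shifted reading.* Make a pointer measurement of $A$ of width $w$, with reading $x$. Evolve, and measure $A$ sharply, with result $\alpha'$. The variable $y=\alpha'-x$ satisfies $|y|\le L+w$. Its mean operator is $A'-A-R$, where $R=A'-\Phi(A')$. By (S2) and the definition of $w$, we have $\|R\|\le\pi^2w/16\le w$.

Let $L_*=L+6w$ and $p_*={\rm Prob}[x>\ell-w]$. This probability is the same for all $\rho\in\mathcal L$. The first condition in (12) gives $L_*p_*\le w$. Define
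$$
z=y+L_*\big[\mathbb 1(x>\ell-w)-p_*\big]-4w.\tag{S9}
$$
The mean operator of $z$ is $A'-A-R+G-4w$, where $G$ is a function of $A$ with zero mean on $\mathcal L$. Moreover, $z\ge-L_*$ always, and $z\ge0$ whenever $x>\ell-w$.

*Step 2: the negative tail.* Let $\nu$ be the law of $z$ in $\rho_0$. In that state $x=\alpha+\xi$, and $(\alpha,\alpha')$ are distributed as the TPM results for $A$. If $z<0$, then $\alpha\le\ell$ and $z\ge\alpha'-\alpha-6w$.

Since $\rho_0\propto e^{-A}e^{-\beta_2(H_1+H_2)}$ and $\mathcal U$ conserves $H_1+H_2$,
$$
\mathbb E\big[e^{-(\alpha'-\alpha)}\mathbb 1(\alpha\le\ell)\big]={\rm Tr}\big[e^{-A'}\mathbb 1(A\le\ell)\,e^{A}\rho_0\big]={\rm Tr}\big[\mathcal U^\dagger\rho_0\,\mathcal U\,\mathbb 1(A\le\ell)\big].
$$
The second condition in (12) then yields
$$
\eta:=\int_{z<0}e^{-z}\,\nu(dz)\le\lambda,\qquad\zeta:=\int_{z<0}|z|e^{-z}\,\nu(dz)\le L_*\eta\le w.
$$

*Step 3: the measurement.* For $v\ge0$, let $r\ge0$ solve $r\tanh(r/2)=v$. Let $\mathcal S(v)$ be a random number equal to $\pm r$ with probabilities $e^{\pm r/2}/[2\cosh(r/2)]$. It has mean $v$ and variance $r^2/\cosh^2(r/2)\le4$. Its law has the symmetry $p(d\sigma)=e^\sigma p(-d\sigma)$.

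Define an observable $B$ by
$$
\lambda B=(\eta+\lambda)(A'-A)+R+4w-\zeta.
$$
The bounds $\|A'-A\|\le L$, $(\eta+\lambda)L\le2w$, $\|R\|\le w$ and $0\le\zeta\le w$ give $0\le\lambda B\le7w$.

Choose one of three procedures at random, with probabilities in the ratio $1:\eta:\lambda$.

1. Obtain $z$. Output $z$ if $z<0$, and $\mathcal S(z)$ otherwise.
2. Output a number $v>0$ drawn from $\eta^{-1}e^v\nu(-dv)$, regardless of the state. This procedure is absent if $\eta=0$.
3. Measure $B$, with result $v$, and output $\mathcal S(v)$.

This defines a POVM with bounded outcomes. Its mean operator is
$$
\frac{(A'-A-R+G-4w)+\zeta+\lambda B}{1+\eta+\lambda}=A'-A+\frac{G}{1+\eta+\lambda},
$$
which proves Eq. (5).

In $\rho_0$, the negative values of $z$ from the first procedure and the outputs of the second together have the symmetry $p(d\sigma)=e^\sigma p(-d\sigma)$. All other outputs are mixtures of the laws of $\mathcal S(v)$, which have it too. The XFT is therefore exact.

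*Step 4: distance from the TPM.* In $\rho_0$, couple $\sigma$ with $y$. Use the actual reading in the first procedure and an independent copy in the other two. Including their weights, the three procedures contribute to $\mathbb E|\sigma-y|$ at most
$$
2+2L_*p_*+4w\le8w,\qquad\zeta+\eta(L+w)\le2w,\qquad\lambda\big(\|B\|+2+L+w\big)\le8w,
$$
respectively. Finally, $|y-(\alpha'-\alpha)|\le w$. The total is at most $19w$, and dividing by $|\Delta\beta|$ gives the stated distance. ∎
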